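\documentclass[12pt]{article}
\def\qed{{\hfill\rule{1.2ex}{1.2ex}}}
\newtheorem{Th}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lemma}{Lemma}
\newenvironment{Proof}{\begingroup\noindent{\bf Proof:}}{\qed\medskip\endgroup}
\def\R{{\bf R}}

\title{Uniqueness of divides for real plane curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a plane curve singularity with real branches we show that the link,
together with complex conjugation, determines the divide up to triangle
moves. In particular all real morsifications give the same divide up to
these moves. The same holds for every real form of a weighted homogeneous
singularity. All these divides are malleable, as conjectured by Fomin,
Pylyavskyy, Shustin and Thurston. The proof uses the two involutions whose
composition is the monodromy to draw its periodic orbits as curves in the
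disk. When an orbit moves, its curve changes only by triangle moves.
\end{abstract}

\noindent
{\bf Introduction.}
Let $C$ be a reduced plane curve germ with a real equation. Its {\it real
link} is the triple formed by a small sphere, the oriented link of $C$, and
complex conjugation. A divide $P$ is a generically immersed system of proper
arcs and circles in the unit disk $D$. It gives a triple of the same kind: the
sphere
$$
S^3=\{(x,u)\in T\R^2 \mid ||x||^2+||u||^2=1\},
$$
the link $L$ of vectors tangent to $P$, and the involution $c(x,u)=(x,-u)$,
whose axis is $\partial D$. The part of $L$ over a component of $P$ is called its
{\it lift}.

A connected divide {\it represents} $C$ if its triple is identified with the
real link of $C$ by a diffeomorphism preserving orientations. The components
and the endpoints of $P$ are then labelled by the branches and the real
half-branches of $C$. We reflect $D$ if necessary, so that the identification
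also preserves the orientation of the axis. The divide of a real morsification
of $C$ represents $C$, by A'Campo's theorem [AC2], see [AC5, Section 1].

Real morsifications were constructed by A'Campo [AC1] and Gusein-Zade [G-Z]
when all branches are real. The general case is due to Portilla Cuadrado [P],
after work of Leviant and Shustin [L-S]. A singularity usually has many
divides, and we ask how they are related. A {\it triangle move}, or Yang--Baxter
move, pushes a strand across a double point. It changes the link by an
equivariant isotopy. Two labelled divides are {\it equivalent} if they are
related by isotopies of $D$ and triangle moves.

\begin{Th}
Assume that all branches of $C$ are real, or that $C$ has the complex
topological type of a weighted homogeneous singularity. Then any two divides
representing $C$ are equivalent.
\end{Th}

The divides are not required to come from morsifications. The first class
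contains every irreducible real germ, and a real form of every complex
topological type. In the second class the real structure is arbitrary.

A divide is {\it scannable with $m$ strands} if it can be drawn in a rectangle
as $m$ graphs running from the left side to the right side, some pairs of
adjacent graphs being joined by caps at these two sides. It is {\it malleable}
if it is equivalent to a scannable divide. Fomin, Pylyavskyy, Shustin and
Thurston conjectured that the divide of every real morsification is malleable
[F-P-S-T, Conjecture 14.10].

\begin{Th}
Let $C$ be as in Theorem $1$. Every divide representing $C$ is equivalent to a
scannable divide whose number of strands is the multiplicity of $C$.
\end{Th}

\begin{Cor}
For the germs of Theorem $1$, two divides of real morsifications are related by
a homeomorphism of the disk and triangle moves if and only if the real links
are diffeomorphic.
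\end{Cor}

Casals [Ca] has shown that the mutation class of the quiver of a malleable
morsification determines the integral monodromy module. By Theorem $2$, the
assumption of malleability can be dropped for our germs.

For an ordinary multiple point with real branches, Theorem $1$ is Ringel's
theorem on pseudoline arrangements [R]. Couture [Co] gave a complete set of
moves for the larger class of signed divides; those moves may change the number
of double points. Our starting point is the decomposition of the monodromy into
two involutions in [AC5]. We use it on a model of the fiber surface that goes
back to Birkhoff [B]. Dehornoy and Liechti [D-L] used this model to write the
monodromy of a divide as a product of two antitwists.

We do not settle the case of a germ that has non-real branches and is not
topologically weighted homogeneous. The obstacle is explained after Lemma $6$.

\medskip\noindent
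{\bf Question:} Do Theorems $1$ and $2$ hold for these germs as well?

\medskip
Section {\bf 1} describes the fiber surface and its involutions, and puts
coordinates on it by means of hyperbolic geometry. In Section {\bf 2} we draw
orbits as curves in the disk. In Section {\bf 3} we move orbits inside a Seifert
piece of the link complement. The theorems are proved in Section {\bf 4}.

\bigskip\noindent
{\bf 1. The fiber surface and its two involutions.}
In Sections {\bf 1} to {\bf 3} the divide $P$ represents a germ with Milnor
number $\mu\geq 2$. The double points cut $P$ into edges. An edge is an {\it end
edge} if it reaches $\partial D$, and is {\it bounded} otherwise. A component of
$D\setminus P$ is an {\it outer region} if it meets $\partial D$, and an {\it
inner region} otherwise. We give the regions alternating signs.

Algebraic links are prime. Hence no bounded edge has outer regions on both
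sides, since an arc across it would split $L$ as a connected sum. It follows
that a double point lies on at most two end edges, and that two such edges are
adjacent. We call the region between them a {\it wedge}.

The link cuts the circle of directions at a double point into four {\it corner
arcs}. For an edge $e$, let $Q_e\subset S^3\setminus L$ consist of the vectors
based on the closure of $e$ that point to its positive side. If $e$ is bounded,
$Q_e$ is an ideal quadrilateral whose sides are corner arcs. Two opposite ideal
vertices, the {\it tangent vertices}, are the arcs of $L$ over $e$. They are
joined by the half circles over the points of $e$, which we call {\it leaves}.
If $e$ is an end edge, $Q_e$ is an ideal bigon, and we collapse it to an arc. Each
corner arc lies in two of the $Q_e$, so their union is a punctured surface $F$,
decomposed into ideal quadrilaterals.

The surfaces $F$ and $c(F)$ cut $S^3\setminus L$ into pieces $X_R$, one over each
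region $R$. The piece $X_R$ is a solid torus, or a ball if $R$ is an outer disk.
Its boundary consists of the vectors pointing into $R$ and those pointing out
of $R$. These form two parallel annuli or disks, which are exchanged by $c$.
Denote the inward one by $A_R$. We regard it as the part of $F$ formed by the
$Q_e$ with $e\subset\partial R$, using $c$ if $R$ is negative. A $c$-invariant
product structure on $X_R$, followed by $c$, gives an involution of $A_R$.
The regions of sign $\epsilon$ together give an involution $c_\epsilon$ of $F$.
So $F$ is the fiber surface of [AC3], its monodromy is the composition of $c_+$
and $c_-$, and these are the two involutions of [AC5]. A finite set invariant
under both involutions has a {\it suspension}, which is a $c$-invariant link in
$S^3\setminus L$.

Orient $\partial R$ as the boundary of $R$, and pass to the universal cover of
$A_R$. Let $e_i$ be the successive edges. Let $U_i$ and $V_i$ be the forward and
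the backward tangent vertex of $Q_i=Q_{e_i}$. Then
$$
Q_i=(U_i,U_{i+1},V_i,V_{i-1}),
$$
and the involution has a lift $\tilde c$ with
\begin{equation}
\tilde c(U_i)=V_i,\qquad \tilde c(V_i)=U_{i+n}.
\end{equation}
Here $n$ is the number of edges of $R$ if $R$ is inner. Indeed, on the cover
$R\times\R$ of $X_R$ the map $c$ lifts to the translation of the direction by
$\pi$, and the tangent to $\partial R$ turns by $2\pi$ along $n$ edges. If $R$ is
outer, the circles of directions are contractible in $X_R$, and $n=0$. For an end
edge we have $U_i=V_i$.

A side of the decomposition is {\it internal} for the sign $\epsilon$ if it
separates two consecutive quadrilaterals of some $A_R$ of that sign. Otherwise
it is {\it external}. The fixed set of $c_\epsilon$ has one component for each
outer region $R$ of sign $\epsilon$, corresponding to $R\cap\partial D$. For a
wedge, $A_R$ collapses to its fixed arc. The corner arcs at the vertex of the
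wedge become this arc and its image under $c_{-\epsilon}$. We call them {\it
wedge sides}.

Fix a sign $\epsilon$. Choose a complete hyperbolic metric of finite area on $F$
for which $c_\epsilon$ is an isometry, and straighten the sides. We work in the
hyperboloid model. To a quadrilateral $Q_i$ we attach the four {\it bands}
$\{\lambda z\mid z\in\sigma,\ \lambda\geq 1\}$, where $\sigma$ runs through its
sides. Glue the two bands of each side at $\lambda=\infty$. This gives a surface
$\hat F$ with a projection $\lambda z\mapsto z$ to the hyperbolic surface.

Let $y$ be a linear function that vanishes on the diagonal $\omega_i=U_iV_i$
and is positive on the side of $U_{i+1}$. Each level of $y$ in the enlarged
quadrilateral is an arc from $V_i$ to $U_i$. For $y\neq0$ it consists of an arc
equidistant from $\omega_i$ and two arcs in the bands. We may therefore identify
$\hat F$ with the original surface $F$, quadrilateral by quadrilateral, so that
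the levels of $y$ become the leaves and $\omega_i$ lies over the midpoint
$m_i$ of $e_i$. The sides of $F$ are now the curves $\lambda=\infty$. The metric
together with such an identification is a {\it model} of sign $\epsilon$.

Let $R$ have sign $\epsilon$, and let $z\in A_R$. We write $a(z)$ for the base point
of $z$, taken on the unrolled boundary of $R$. The isometry $\tilde c$ is a glide
reflection or a reflection, and its axis separates the $U_i$ from the $V_i$. Let
$h$ be the unit linear function that vanishes on this axis and is positive on the
side of the $U_i$. We use $h$ as it stands on the hyperboloid and on the external
bands. On the internal bands we put $h(\lambda z)=h(z)$.

Two points are {\it partners} if their projections are exchanged by
$c_\epsilon$. In external bands we require in addition that they have the same
$\lambda$. A point over a fixed point is by convention its own only partner. Given
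$z$ and a partner $z'$, lifted by means of $\tilde c$, we put $b(z)=a(z')$.

\begin{Lemma}
{\rm (a)} On each leaf, $h$ increases from $-\infty$ at $V_i$ to $+\infty$ at
$U_i$.

{\rm (b)} Partners have opposite values of $h$. If $z$ and $w$ have distinct
projections, $h(z)=h(w)$ and $a(z)<a(w)$, then $b(z)<b(w)$.

{\rm (c)} If $R$ is inner with perimeter $\ell$, then $a(z)<b(z)<a(z)+\ell$. If
$R$ is outer and $h(z)>0$, then $a(z)\leq b(z)$.
\end{Lemma}

\begin{Proof}
(a) The geodesic $\omega_i$ crosses the axis. So a curve equidistant from
$\omega_i$ crosses each curve equidistant from the axis exactly once. In an
external band, moving along a leaf adds a multiple of the null vector $U_i$ or
$V_i$, and $h(U_i)>0>h(V_i)$. In an internal band, the projection moves along a
side that crosses the axis. In each case $h$ increases towards $U_i$, and it is
unbounded at both ends.

(b) By (a), each level of $h$ is a line parametrized by $a$. The map $\tilde c$
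is linear. After the internal bands are collapsed, it carries each level to the
opposite level and preserves its direction.

(c) Let $n\geq1$ and $m_i<a(z)\leq m_{i+1}$. Then $z$ lies strictly after
$\omega_i$. By (1), $\tilde c^{-1}(\omega_{i+1})=U_{i+1}V_{i+1-n}$, a geodesic
disjoint from $\omega_{i+1}$. If $z$ lies on or after it, then
$b(z)\geq m_{i+1}\geq a(z)$, and one inequality is strict. Otherwise $z$ lies
strictly before $U_{i+1}V_i$ and strictly after
$U_iV_{i+1-n}=\tilde c^{-1}(V_iU_{i+1})$. Then $a(z)\in e_i$ and
$b(z)\in e_{i+1}$. So $a<b$. The same inequality for the partner reads
$b<a+\ell$.

Let $n=0$. Then $\tilde c$ preserves each $\omega_i$ and its function $y$, so $a=b$
on $Q_i\cap\tilde c(Q_i)$, external bands included. What remains above the
axis is one triangle, with its external band, on each side $U_iU_{i+1}$ between
two bounded edges. There $a\in e_i$ and $b\in e_{i+1}$. On the other two sides of
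such a triangle one of the partners crosses an internal band, and $b-a$ varies
monotonically between $0$ and a positive value.
\end{Proof}

\bigskip\noindent
{\bf 2. Drawing orbits in the disk.}
Fix one model of each sign. A {\it configuration} is a finite set $Z\subset F$
with two involutions $z\mapsto z^+$ and $z\mapsto z^-$, subject to two conditions
for each sign $\epsilon$. The points $z$ and $z^\epsilon$ are partners in the model
$\epsilon$, and distinct points have distinct projections in that model.

Suppose that no point of $Z$ lies on a side. We define a curve
$\Gamma(Z)\subset D$. In an inner region choose topological polar coordinates,
with radius $1$ on the boundary. For partners $z,z'$ with $h(z)\geq0$ draw a {\it
bracket}. It consists of a radial leg from $a(z)$ to the radius $h(z)/(1+h(z))$,
an arc of that circle running forward from $a(z)$ to $b(z)$, and a radial leg back
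to $b(z)$. So a bracket is shallower when $|h|$ is larger.

In an outer region we do the same, using a collar that extends from the bounded
edges, at radius $1$, to $\partial D$, at radius $0$. A point which is its own
partner gives a single leg ending on $\partial D$. By Lemma $1$(c) each bracket is
embedded. At every base point two brackets meet, and their union is $\Gamma(Z)$.

There may be ties between base points or between radii. We break them by
arbitrary small displacements, with one rule: if $a(z)=b(z)$ and $h(z)>0$, then
$a(z)$ is put first. The bracket is then a thin hairpin. A bracket through the
center of an inner region is pushed off to either side. After rounding
corners, $P\cup\Gamma(Z)$ is a divide.

When a point of a moving configuration crosses a side, so does its partner for
each sign for which the side is external. We call such a joint crossing a {\it
passage}.

\begin{Lemma}
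The equivalence class of $P\cup\Gamma(Z)$ does not depend on how ties are broken.
It is constant when $Z$ moves continuously, provided that passages happen one at a
time and no wedge side is met.
\end{Lemma}

\begin{Proof}
Consider two brackets at the same radius. By Lemma $1$(b), neither of their
intervals contains the other. So each overlap of the intervals has one end from
each bracket, and carries one crossing. Exchanging the two radii slides this
crossing from one end of the overlap to the other, across the legs of deeper
brackets. These are triangle moves. The same applies at radius $0$, where the
deepest bracket may also be moved across the center.

Consider next two points $z,w$ on the same leaf over an edge $e$, with
$h(z)>h(w)$ in an adjacent region $R$. If $z$ has the shallower bracket, then
$h(z)>0$, and that bracket turns forward from $z$. If $w$ has the shallower bracket,
then $h(w)<0$, and it turns backward from $w$. In both cases it crosses the other
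leg next to $e$ exactly when $z$ precedes $w$ on $\partial R$.

The two regions along $e$ have the same forward tangent vertex in $Q_e$, because
$c$ and the change of region each reverse the tangent. By Lemma $1$(a), we have
$h(z)>h(w)$ for both regions. They orient $e$ in opposite ways. So the crossing is
present on exactly one side of $e$. Exchanging $z$ and $w$ moves it across $e$ and
across the arcs of shallower brackets, again by triangle moves.

Any two allowed ways of breaking ties differ by such exchanges. The picture of a
configuration close to $Z$ is one of the pictures of $Z$. So the class is locally
constant away from passages.

Finally consider a passage through a corner arc at a double point $v$. In an
external band, the base point tends to $v$ and $|h|$ tends to infinity. So the
brackets concerned shrink to $v$. In an internal band $h$ is constant, and a leg
just moves past the corner of its region. There are two cases.

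If two points take part, $\Gamma(Z)$ joins two opposite quadrants at $v$. It runs
through a third quadrant before the passage and through the fourth one after it.
This is a triangle move.

If the collapsed bigon of an end edge $e$ is crossed, three points take part.
Let $e'$ continue $e$ beyond $v$, and let $f,g$ be the other two edges. Before the
passage, $\Gamma(Z)$ crosses $f$ in a small hairpin and then crosses $e'$. After
it, $\Gamma(Z)$ crosses $e'$ and then crosses $g$ in a small hairpin. The hairpin has
slid along $f\cup g$ past $e\cup e'$, by two triangle moves.
\end{Proof}

\begin{Lemma}
Let $B$ be a component of $P$. Let $Z$ be far out along geodesic rays in the cusps
that belong to $B$, and let its suspension be a parallel copy of the lift of $B$.
Then $(P\setminus B)\cup\Gamma(Z)$ is isotopic to $P$.
\end{Lemma}

\begin{Proof}
A point in the cusp $U_i$ lies in a corner of $Q_{i-1}$ or of $Q_i$. So $a$ is
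close to the end of $e_{i-1}$ or to $m_i$. Its partner is in the cusp $V_i$, so $b$
is close to $m_i$ or to the beginning of $e_{i+1}$. Since $h$ is large, the bracket
runs forward close to $e_i$. A leg ending on $\partial D$ runs beside an end edge.

Hence $\Gamma(Z)$ follows $B$ once, without turning back, and brackets along the
same edge do not cross each other. At a double point, $\Gamma(Z)$ runs through the two
quadrants on one side of the strand that it follows. So it crosses the other
strand once. If both strands belong to $B$, their two copies share one quadrant.
There their brackets have interlaced ends and cross once.
\end{Proof}

Collapsing the bands is a limit of homeomorphisms. So a configuration has a
suspension, defined up to equivariant isotopy, just as an invariant set has.

\begin{Lemma}
The lift of $\Gamma(Z)$ is equivariantly isotopic in $S^3\setminus L$ to the
suspension of $Z$.
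\end{Lemma}

\begin{Proof}
Smooth $\Gamma(Z)$ so that it crosses $P$ at $a(z)$ in the direction $z$. In each
$X_R$ the lift and the suspension are then tangles with the same ends. We compare
them for one region at a time.

Move the points in $A_R$ together with their partners. The product tangle changes
by an isotopy. So does the lifted tangle: by the proof of Lemma $2$ no two
brackets become tangent, and a crossing leaves $R$ along two distinct directions.
We may therefore choose the position of the points.

If $R$ is inner, put one point of each pair on a common level of $h$, far out in
one external band. The brackets are then small and pairwise interlaced. They
straighten to short chords across one corner of $R$, whose directions are ordered
like the points along the side. Their lifts are short segments past the corner
arc, and these form the product tangle.

If $R$ is outer, put all points in one $Q_i\cap\tilde c(Q_i)$, with different pairs
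over different base points. The circles of directions over a radial segment form a
disk centered on $\partial D$. We may assume that the product structure preserves
these disks. Each of them carries at most one hairpin or one leg. The lift of a
leg is a diameter. The lift of a hairpin flattens to two disjoint arcs on either
side of the center. This is again the product tangle.
\end{Proof}

\bigskip\noindent
{\bf 3. Moving orbits in a Seifert piece.}
Let $C$ be as in Theorem $1$, with $\mu\geq2$. Choose real coordinates such that
$x=0$ is transverse to $C$. Let $d\geq1$ be the largest order of a difference of
two distinct Puiseux roots of $C$. Take two roots that realize $d$, and let
$\eta$ be their common part of order less than $d$. Let $m$ be the ramification
index of $\eta$, and let $p$ be the denominator of $md$. The branches having a root
$\eta+ax^d+\cdots$ form the {\it cluster}.

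We define a real branch $K$ of multiplicity $m$, the {\it core}. If $p=1$ and the
cluster contains a real branch, let $K$ be such a branch. If $p\geq 2$ and the
cluster contains a branch with $a=0$, let $K$ be this branch. Otherwise let $K$ be
the curve $y=\eta$, with a generic real multiple of $x^d$ added if $p=1$. In this
last case $K$ is not a branch of $C$. It is real, either because the cluster has a
real branch or, in the weighted homogeneous case, because there is only one
cluster.

Every other branch $B$ of the cluster has multiplicity $mp$, and its knot is a
cable of the knot of $K$. Summing orders of differences of roots gives
\begin{equation}
B\cdot K=2p\,\delta(K)+q,\qquad q=mpd+p(m-1).
\end{equation}
These cables are parallel regular fibers of a $c$-invariant Seifert fibration of a
solid torus around $K$, which meets no other branch [E-N]. Let $M$ be the Seifert
piece of the link exterior that contains this solid torus, minus the link. In the
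weighted homogeneous case $M$ is the whole exterior.

Let $P$ represent $C$. The piece $M$ corresponds to a subsurface $Y\subset F$ on
which the monodromy is periodic. Up to isotopy, $c_+$ and $c_-$ generate a finite
group acting on $Y$, with a hyperbolic quotient orbifold $O$. Suspending the orbits
gives a $c$-invariant Seifert fibration of $M$. By [B-S], the toric splitting of an
irreducible $3$-orbifold is unique up to isotopy, and so is the fibration of a
piece with boundary and hyperbolic base. We apply this to the quotient of the
link exterior by $c$, and conclude that the two fibrations of $M$ agree up to
equivariant isotopy.

So the points on the mirror of $O$ are the $c$-invariant fibers. The other points
are pairs of conjugate fibers. The components of $P$ in the cluster give cusps of
$O$, and those of the arcs lie on the mirror.

In general $c_+$ and $c_-$ are not isometries of one metric on $F$. The next lemma
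replaces this property. Let $\Sigma$ be a family of disjoint, non-isotopic,
essential ideal arcs in $F$, each with a preferred side. In either model, take
their geodesic representatives and lift them to $\hat F$, crossing the bands along
the rays $\lambda z$. If a geodesic is itself a side, lift it to $\lambda=1$ in the
quadrilateral on its preferred side.

\begin{Lemma}
For any two metrics, the identifications with $F$ can be chosen so that the two
lifts of $\Sigma$ coincide, and so that near the sides the rays of the two models
coincide.
\end{Lemma}

\begin{Proof}
The pattern of the pieces of $\Sigma$ in a quadrilateral depends only on isotopy
classes. Along a geodesic, $y$ has the form $\alpha e^s+\beta e^{-s}$. So $y$ is
strictly monotone on every piece, with two exceptions. The diagonal $\omega_i$ is
a leaf. A piece that cuts off a non-tangent vertex has one turning point, on the
corresponding side of $\omega_i$. Such pieces are nested, and the nesting orders
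their turning values. Moreover $y$ tends to $0$ at the tangent vertices, and to
$\pm\infty$ at all other ends.

Hence the position of $\Sigma$ relative to the leaves is the same in both models,
up to a homeomorphism of each quadrilateral. Near a side, leaves and rays form a
product structure in which $\Sigma$ consists of rays. So these homeomorphisms can
be chosen to preserve rays there and to agree along the sides.
\end{Proof}

With this choice, the points of one passage can be moved along rays near the side
while all other points stay fixed. So passages can always be made one at a time,
and a configuration can always be moved off the sides.

We also need to avoid wedges. Replace an arc $E$ of $P$ by two parallel copies
that cross each other $k\geq 1$ times along $E$. Their lifts are parallel copies of
the lift of $E$, with linking number $2\delta(E)+k$. If one of these crossings is
placed on an end edge of $E$, then neither of the two regions formerly adjacent to
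that edge is a wedge. We call this {\it doubling}.

If $E$ is a regular fiber of $M$, we choose $k$ so that both copies are regular
fibers. The computation of (2) gives $k=mpd+mp-1$. This is at least $2$ unless
$mp=d=1$. For any other $E$ we take $k$ large. The new divide represents a germ with
one more real branch, and $O$ gains at most one cusp.

\begin{Lemma}
Let $B,B'$ be components of $P$ whose lifts are regular fibers of $M$, and assume
that $P$ has a further component. Suppose that one of the following holds.

{\rm (i)} They are arcs, and their cusps are joined by an interval of the mirror that
consists of regular fibers.

{\rm (ii)} They are closed curves, and $M$ is the whole exterior.

\noindent
Then $P\setminus B'$ and $P\setminus B$ are equivalent. The equivalence takes $B$ to
$B'$ and preserves the other labels. In case {\rm (i)} the endpoints move along the
two arcs of $\partial D$ that lie over the interval.
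\end{Lemma}

\begin{Proof}
It suffices to find a motion of configurations as in Lemma $2$, from the cusps of
$B$ to those of $B'$. Indeed, we then delete $B$ and $B'$ from $P\cup\Gamma(Z)$ and
apply Lemma $3$ at both ends of the motion.

(ii) The hyperbolic metric of $O$ gives a metric on $F$ invariant under both
involutions. Use it, with one identification, for both models. Join the two cusps
in $O$ by a generic path that avoids the mirror and the singular points. Its
preimage is the required motion. It meets no wedge side, since these lie over the
mirror.

(i) We may assume that the two regions containing the given arcs of $\partial D$ are
not wedges. To achieve this, double $B$, work with the copy adjacent to $B'$, and
delete the other copy at the end. There are enough crossings for this. If $k=1$,
then $B$ and $B'$ meet only once, and since $B$ also meets the further component, at
most one of the two regions is a wedge.

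The preimage of the interval is a chain of disjoint ideal arcs
$\kappa_0,\ldots,\kappa_r$. Consecutive arcs are exchanged alternately by $c_+$ and
$c_-$. Each of $\kappa_0$ and $\kappa_r$ is fixed pointwise by the remaining
involution. These two are the fixed arcs of the regions just considered, so the
$\kappa_j$ are disjoint from all wedge sides. Choose a side of $\kappa_0$,
transport it along the chain, and apply Lemma $5$.

In the model that exchanges $\kappa_j$ and $\kappa_{j+1}$, these two arcs project
monotonically onto geodesics that are exchanged by the involution. So they can be
traversed simultaneously by partners, each point pausing while the other crosses
an internal band. By induction on $j$, inserting pauses where needed, we traverse
all the arcs simultaneously. The points on $\kappa_0$ and $\kappa_r$ are their own
partners for the remaining sign, so there is no further condition to satisfy. This
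is the required motion.
\end{Proof}

For closed curves the arcs $\kappa_j$ form a cycle instead of a chain. With two
different metrics, a point transported around the cycle need not return to itself.
This is the reason for the hypothesis in (ii).

\begin{Lemma}
If $K$ is not a branch of $C$, an arc can be added to $P$ so that the resulting divide
represents $C\cup K$, with the given labels on $P$.
\end{Lemma}

\begin{Proof}
By Lemma $4$, it suffices to find a configuration whose suspension is equivariantly
isotopic to the knot of $K$.

Suppose that the cluster has no real branch. Then $M$ is the whole exterior. The
only possible real branch of $C$ is the smooth one that forms the other exceptional
fiber, so $P$ has no wedge. We use one metric for both models, and take the orbit
that corresponds to $K$.

Otherwise $p\geq2$. Choose a real branch of the cluster whose cusp is adjacent to
$K$ on the mirror. By doubling we may assume that the two points of $K$ on the
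axis do not lie in wedges; the extra copies are deleted at the end.

The orbit of $K$ is a chain $o_0,\ldots,o_r$ in $Y$, as in the previous proof. The
interval of the mirror from $K$ to the cusp lifts to stars with $p$ rays centered
at the $o_j$. These stars span disjoint ideal $p$-gons $\Pi_j$, which meet no wedge
side. For $p=2$ they are ideal arcs. Apply Lemma $5$ to their edges. As preferred
sides take the interiors, or for $p=2$ a side transported along the chain. The
polygons are now the same in both models.

The stabilizer of $o_r$ is dihedral of order $2p$. It is generated by two
reflections: the involution that fixes $o_r$, and the involution that fixes $o_0$,
transported along the chain.

If $p=2$, one of $\Pi_0,\Pi_r$ is fixed pointwise and the other is reversed. We start
at the fixed point of the latter and choose partners successively.

If $p\geq3$, start with the fixed arc in $\Pi_0$, and take successively the set of
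all partners in $\Pi_1,\ldots,\Pi_r$. The partners of a point form a point or an
interval, so each of these sets is closed and connected. The last one joins the two
vertices or edges of $\Pi_r$ that are preserved by the transported reflection. The
fixed arc of $\Pi_r$ joins those preserved by the other reflection. The two pairs
interlace, so the two sets meet. Tracing a common point back gives a configuration.
(This is the classical way of finding symmetric periodic orbits of a reversible
map.)

In both cases the configuration has one point in each $\Pi_j$. The polygons,
slightly thickened and with their cusps cut off, suspend to an invariant tubular
neighborhood of $K$. The configuration suspends to an invariant braid with one
strand in it, which is equivariantly isotopic to $K$.
\end{Proof}

\bigskip\noindent
{\bf 4. Proof of the theorems.}
We use the cabling of divides by Chebyshev curves [G-Z, AC4]. Let $K$ be an arc of
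a divide. Take a thin immersed strip along $K$, with coordinates $(s,t)$ such that $K$
is $t=0$ and the values $s=\pm1$ lie beyond the first and the last double point. Draw
in it the curve
$$
(s,t)=(\pm\cos p\theta,\ \pm\cos(q\theta+\varphi)),
$$
made generic together with $K$. We call it a {\it standard cable}. It is an arc for
$\varphi=0$, and a closed curve for generic $\varphi$.

When $K$ is a chord, these are the usual divides of $y^p=\pm x^q$ and of a conjugate
pair $y^p=\lambda x^q$, $y^p=\bar\lambda x^q$, each together with $y=0$. The lift of
the cable lies in a tubular neighborhood of the lift of $K$, and the picture in
that neighborhood is the same for every $K$. So the lift is one invariant cable, or two
conjugate cables. Each has winding number $p$ and linking number $2p\,\delta(K)+q$
with $K$. For $p$ and $q$ as in (2), they are regular fibers of $M$ close to $K$.

An invariant fiber close to $K$ lies on one of the two sides of $K$ on the mirror.
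The side is determined by the position of its two points on the axis relative to
those of $K$. The choices of signs realize both sides.

\medskip\noindent
{\bf Proof of Theorem 1:}
We use induction on the multiplicity. If $\mu\leq1$, a divide representing $C$ is a
chord, a pair of chords crossing once, or an embedded circle, and the statement is
clear.

Let $\mu\geq2$, and let $P_1,P_2$ represent $C$. Choose the cluster and its core $K$ as
in Section {\bf 3}. If the cluster has a real branch other than $K$, let $B$ be one
that is adjacent to $K$ on the mirror. Otherwise $C$ is topologically weighted
homogeneous, and we let $B$ be a conjugate pair in the cluster. The germ
$$
C'=(C\setminus B)\cup K
$$
satisfies the hypothesis of the theorem. Its multiplicity is smaller than that of
$C$, because $K$ is a new branch only if $p\geq2$ or $B$ is a pair.

By Lemma $7$ we extend $P_i$, if necessary, to a divide $P_i^*$ that represents
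$C\cup K$. Let $B_i$ and $K_i$ be its components labelled $B$ and $K$. The divides
$P_i^*\setminus B_i$ represent $C'$. By induction they are equivalent.

Let $B_1'$ be a standard cable of $K_1$. If $B$ is real, take an arc that lies on the
same side of $K$ on the mirror as $B$. Otherwise take a closed curve. A thin cable can
be carried along triangle moves by further triangle moves. So we obtain a standard
cable $B_2'$ of $K_2$ and an equivalence
\begin{equation}
(P_1^*\setminus B_1)\cup B_1'\ \sim\ (P_2^*\setminus B_2)\cup B_2'.
\end{equation}
The labels of the endpoints and the orientation of $\partial D$ are preserved. Hence,
if $B$ is real, $B_2'$ too lies between $K$ and $B$ on the mirror.

Lemma $6$ applies to the components $B_i$ and $B_i'$ of $P_i^*\cup B_i'$, and gives
\begin{equation}
P_i^*\ \sim\ (P_i^*\setminus B_i)\cup B_i',\qquad i=1,2.
\end{equation}
By (3) and (4), the divides $P_1^*$ and $P_2^*$ are equivalent with their labels. If
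$K$ was added, we delete it again. \qed

\medskip\noindent
{\bf Proof of Theorem 2:}
We use the same induction, and prove in addition that each component has as many
strands as its multiplicity. This is clear for $\mu\leq1$. By (4), it suffices to
treat a scannable divide with a standard cable added along an arc $K$. Here $K$ has $m$
strands, and therefore $m-1$ caps.

Put $s=\cos\tau$ with $0\leq\tau\leq\pi$. The strands of the cable are graphs
$t=\cos(q\tau/p+\varphi_j)$. On a generic interval of length $\pi p/q$, any two of
them cross exactly once, and each of them crosses $K$ exactly once. So such an
interval carries a half twist of the bundle formed by the cable and $K$. By (2) we
have $q/p>m-1$. Hence there are $m-1$ disjoint half twists, and we slide one to each
cap of $K$.

A bundle of nested caps with one half twist is equivalent to a bundle of small
vertical translates of one cap. Indeed, in both bundles any two strands cross exactly
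once, so [R] applies. The translates have their turning points side by side on the side
of the rectangle. The caps of the cable itself lie at the two ends of $K$, which are
also on the sides of the rectangle. So the divide is scannable. The cable has $mp$
strands if it is an arc and $2mp$ if it is closed, which is the multiplicity of $B$.
Deleting $K$, if it was added, leaves a scannable divide. \qed

\bigskip\noindent
{\bf References.}

\medskip\noindent
[AC1] N. A'Campo,
{\it Le groupe de monodromie du d\'eploiement des singularit\'es isol\'ees de
courbes planes I}, Math. Ann. {\bf 213} (1975), 1--32.

\noindent
[AC2] N. A'Campo,
{\it Real deformations and complex topology of plane curve singularities},
Ann. Fac. Sci. Toulouse {\bf 8} (1999), 5--23.

\noindent
[AC3] N. A'Campo,
{\it Generic immersions of curves, knots, monodromy and gordian number},
Publ. Math. I.H.E.S. {\bf 88} (1998), 151--169.

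\noindent
[AC4] N. A'Campo,
{\it Quadratic vanishing cycles, reduction curves and reduction of the monodromy
group of plane curve singularities}, Tohoku Math. J. {\bf 53} (2001), 533--552.

\noindent
[AC5] N. A'Campo,
{\it Monodromy of real isolated singularities}, arXiv:math/0301006.

\noindent
[B] G. D. Birkhoff,
{\it Dynamical systems with two degrees of freedom},
Trans. Amer. Math. Soc. {\bf 18} (1917), 199--300.

\noindent
[B-S] F. Bonahon and L. Siebenmann,
{\it The characteristic toric splitting of irreducible compact $3$-orbifolds},
Math. Ann. {\bf 278} (1987), 441--479.

\noindent
[Ca] R. Casals,
{\it Monodromy of plane curve singularities and quiver mutation}, arXiv:2608.12484.

\noindent
[Co] O. Couture,
{\it Strongly invertible links and divides}, Topology {\bf 47} (2008), 316--350.

\noindent
[D-L] P. Dehornoy and L. Liechti,
{\it Divide monodromies and antitwists on surfaces}, arXiv:1910.00851.

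\noindent
[E-N] D. Eisenbud and W. Neumann,
{\it Three-dimensional link theory and invariants of plane curve singularities},
Ann. of Math. Studies {\bf 110}, Princeton University Press, 1985.

\noindent
[F-P-S-T] S. Fomin, P. Pylyavskyy, E. Shustin and D. Thurston,
{\it Morsifications and mutations}, J. London Math. Soc. {\bf 105} (2022), 2478--2554.

\noindent
[G-Z] S. M. Gusein-Zade,
{\it Dynkin diagrams for singularities of functions of two variables},
Funct. Anal. Appl. {\bf 8} (1974), 295--300.

\noindent
[L-S] P. Leviant and E. Shustin,
{\it Morsifications of real plane curve singularities},
J. Singularities {\bf 18} (2018), 307--328.

\noindent
[P] P. Portilla Cuadrado,
{\it Real morsifications via the trace map}, arXiv:2608.07212.

\noindent
[R] G. Ringel,
{\it Teilungen der Ebene durch Geraden oder topologische Geraden},
Math. Z. {\bf 64} (1956), 79--102.

\end{document}
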